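\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\spann}{span}
\newcommand{\cco}{\overline{\co}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\wscl}[1]{\overline{#1}^{w^*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

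\begin{document}

\title[Renormings without almost preserved extreme points]{Renormings without almost preserved extreme points: optimal distance and density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aliaga, Garc\'ia-Lirola, Guerrero-Viu, Raja and Rueda Zoca proved that a Banach space $X$ without the Radon-Nikod\'ym property has an equivalent norm whose unit ball has no almost preserved extreme point (APEP). In other words, the weak$^*$ closure of $\ext B_{X^{**}}$ misses $X$. We show that, for separable $X$, every point of this closure can be placed at distance exactly $1$ from $X$, which is the largest possible value. We also show that the norms without APEPs are dense among all equivalent norms. Both results extend to weakly compactly generated spaces, Banach lattices, Lipschitz-free spaces and spaces containing $c_0$. In an arbitrary space without the Radon-Nikod\'ym property we obtain, after renorming, distance $1-\eps$ for the unit ball, or distance $1$ for the unit ball of a subspace.
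\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

It is a classical problem whether a Banach space $X$ without the Radon-Nikod\'ym property (RNP) must contain a closed, bounded and convex set with no extreme points. Much more is known about extreme points taken in the bidual. By results of Bourgain \cite{Bo} and Stegall (see \cite{Ma}), $X$ contains such a set $C$, and even an equivalent unit ball, for which no extreme point of $\wscl{C}\subseteq X^{**}$ lies in $X$. Schachermayer, Sersouri and Werner \cite{SSW} found sets of diameter $1$ for which these extreme points are at distance greater than $\frac12-\eps$ from $X$. In Banach lattices not containing $c_0$, Werner \cite{We} reached distance $1-\eps$ with subsets of the unit ball.

Aliaga, Garc\'ia-Lirola, Guerrero-Viu, Raja and Rueda Zoca \cite{APEP} showed that even the weak$^*$ limits of extreme points can be kept out of $X$. They call $x\in C$ an \emph{almost preserved extreme point} (APEP) if each of its relative weak neighbourhoods contains a slice of $C$. Put
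$$\E(C):=\wscl{\ext\big(\wscl{C}\big)}\subseteq X^{**}.$$
Then the APEPs of $C$ are the points of $\E(C)\cap X$ \cite[Theorem 3.9]{APEP}. Their main result is that a space failing the RNP contains a closed, bounded and convex set without APEPs, which can be taken to be the ball of an equivalent norm \cite[Theorems 5.1 and 5.4]{APEP}. We measure this phenomenon as follows.

\begin{definition}
Let $|\cdot|$ be an equivalent norm on $X$ with unit ball $B$, and denote its bidual norm also by $|\cdot|$. We set
$$\delta(|\cdot|):=\inf\{|k-x| : k\in\E(B),\ x\in X\}.$$
\end{definition}

Clearly $0\leq\delta\leq1$. Under the RNP we have $\delta=0$ for every equivalent norm, because denting points are APEPs. Otherwise, the proof in \cite{APEP} gives one norm with an unspecified positive value of $\delta$. We ask how large $\delta$ can be made, and how far the given norm has to be moved.

Our main result (Theorem~\ref{th:main}) is that, if $X$ is separable and fails the RNP, then for all $0<\rho\leq1$ and $\lambda>1+2\rho$ there is a norm $|\cdot|$ with
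$$\lambda^{-1}\norm{\cdot}\leq|\cdot|\leq\norm{\cdot}\qquad\text{and}\qquad\delta(|\cdot|)\geq\rho .$$
For $\rho=1$, this says that the optimal value $\delta=1$ is attained, with distortion $3+\eps$. Letting $\rho\to0$, we see that every equivalent norm can be approximated by norms without APEPs.

These results should be compared with those on large slices. Ivakhno \cite{Iv} renormed any space failing the RNP so that all slices of the ball have radius at least $1-\eps$. Whether radius $1$ is possible is asked in \cite[Question 1]{LR}, and the introduction of \cite{Ha} reports on a preprint that proposes a renorming with slices of diameter $2$. The equality $\delta=1$ implies that all slices have radius $1$, in a uniform way (Remark~\ref{rem:slices}). However, large slices give no lower bound for $\delta$. There is a unit ball in which every point is an APEP, although all its non-empty relatively weakly open subsets have diameter $2$ \cite[Example 3.8]{APEP}.

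The paper is organised as follows. Section~\ref{sec:notation} fixes the notation. In Section~\ref{sec:bush} we construct a finitely branching bush with almost biorthogonal functionals, in which every node can be split in several independent ways. Passing to a set of almost minimal size is an idea from \cite{SSW,Iv}, and small convex combinations of slices are used in the spirit of \cite{GGMS,Sch}. Weakly closed approximate bushes appear in \cite{DGKR}.

The main result is proved in Section~\ref{sec:main}. To each $y\in B_X$ we attach a sub-bush whose branches record the values of the functionals at $y$. The exact constant then comes from averaging functionals along a branch. A closely related device, with vectors averaged along the paths of a tree, is used by Hamad \cite[Lemma 4.1]{Ha} to construct Daugavet renormings. Here a single finitely branching tree serves all $y\in B_X$ at once, and this is what controls the weak$^*$ limit points.

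Section~\ref{sec:nonsep} treats non-separable spaces. We prove that the supremum of $\delta$ over all equivalent norms is $1$ in \emph{every} space failing the RNP, and that distance exactly $1$ can always be achieved by the ball of a subspace. We also extend attainment and density to several classes of spaces. Whether these two conclusions hold in all non-separable spaces is left open in Section~\ref{sec:remarks}.

\section{Notation and preliminary results}\label{sec:notation}

All Banach spaces are real, and we regard $X$ as a subspace of $X^{**}$. A \emph{slice} of a non-empty bounded set $U\subseteq X$ is a set
$$S(U,f,\alpha)=\{x\in U: f(x)>\sup f(U)-\alpha\},\qquad f\in X^*,\ \alpha>0.$$
The \emph{radius} of $U$ is $\rad U=\inf_{x\in X}\sup_{u\in U}\norm{u-x}$, so that $\rad U\geq\frac12\diam U$. A norm on $X$ is \emph{$\lambda$-close} if its unit ball $B$ satisfies $B_X\subseteq B\subseteq\lambda B_X$. Multiplying a norm by a positive constant does not change $\delta$.

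We use the following classical results.
\begin{enumerate}
\item (Milman's theorem) If $G\subseteq X$ is non-empty and bounded, then $\E(\cco\, G)\subseteq\wscl{G}$.
\item (Bourgain's lemma \cite[Lemma II.1]{GGMS}) Every non-empty relatively weakly open subset of a closed, bounded and convex set contains a convex combination of slices of that set.
\item (See \cite[Chapters III and V]{DU}) $X$ has the RNP if and only if every operator $L_1[0,1]\to X$ is represented by a bounded strongly measurable function. If $X$ fails the RNP, so does some separable closed subspace.
\end{enumerate}

A \emph{tree} $T$ has a root $\varnothing$ and finite levels $T_0=\{\varnothing\},T_1,T_2,\ldots$ We write $|t|=n$ for $t\in T_n$, and $u\succeq t$ if $u$ equals $t$ or is a descendant of $t$.

\section{Bushes with almost biorthogonal functionals}\label{sec:bush}

By \emph{data} we mean a non-increasing summable sequence $(\eps_n)_{n\geq0}$ of positive numbers together with a sequence $(L_n)_{n\geq0}$ of non-empty finite sets of labels.

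\begin{definition}\label{def:bush}
Let $0<\theta<1$. A \emph{$\theta$-bush} in $X$, for given data, consists of a tree $T$, points $x_t\in B_X$ and functionals $f_t\in B_{X^*}$ for $t\in T$, with $f_\varnothing=0$, as follows. The immediate successors of each $t\in T_n$ are partitioned into non-empty \emph{packets} $P(t,\ell)$, $\ell\in L_n$. For each such packet $P=P(t,\ell)$ and each $s\in P$,
\begin{itemize}
\item[(B1)] $\dist(x_t,\co\{x_u:u\in P\})<\eps_n$;
\item[(B2)] $f_s(x_u)\geq\theta$ and $|f_s(x_u-x_{u'})|\leq\eps_n$ whenever $u,u'\succeq s$;
\item[(B3)] $|f_s(x_u)|\leq\eps_n$ whenever $u\succeq s'$ for some $s'\in T_{n+1}\setminus P$.
\end{itemize}
The bush is \emph{null} if $\lim_n\max_{t\in T_n}|f_t(x)|=0$ for every $x\in X$.
\end{definition}

The goal of this section is the following result.

\begin{proposition}\label{prop:bush}
A separable Banach space failing the RNP contains a null $\theta$-bush for every $0<\theta<1$ and every choice of data.
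\end{proposition}

We need two lemmas. Call a non-empty family of non-empty bounded sets \emph{hereditary} if every slice of a member contains a member.

\begin{lemma}\label{lem:normalise}
Let $\mathcal P$ be a hereditary family with $\inf_{U\in\mathcal P}\diam U>0$, and let $0<\theta<1$. There are $U_0\in\mathcal P$, $x_0\in X$ and $R>0$ such that
$$\mathcal Q=\{R^{-1}(U-x_0):U\in\mathcal P,\ U\subseteq U_0\}$$
is a hereditary family of subsets of $B_X$ with
\begin{equation}\label{eq:far}
\sup_{x\in U}\dist(x,E)>\theta
\end{equation}
for every $U\in\mathcal Q$ and every finite-dimensional subspace $E\subseteq X$.
\end{lemma}

\begin{proof}
Let $R_0=\inf_{U\in\mathcal P}\rad U>0$. Fix $\theta<\theta'<1$ and $R_0<R<R_0/\theta'$, and choose $U_0\in\mathcal P$ and $x_0$ with $U_0\subseteq x_0+RB_X$. Then $\mathcal Q$ is hereditary, and its members are subsets of $B_X$ of radius greater than $\theta'$.

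Thus no $U\in\mathcal Q$ is contained in a closed ball of radius $\theta'$. Given such a ball, the Hahn-Banach theorem provides a slice of $U$ that misses it, and hence a member of $\mathcal Q$ inside $U$ that misses it. By iteration, $U$ cannot be covered by finitely many closed balls of radius $\theta'$. If \eqref{eq:far} failed, the total boundedness of bounded subsets of $E$ would give such a cover.
\end{proof}

\begin{lemma}\label{lem:pcp}
Suppose that $X$ fails the RNP and that every non-empty bounded subset of $X$ has non-empty relatively weakly open subsets of arbitrarily small diameter. Let $0<\theta<1$. There is a hereditary family $\mathcal Q$ of closed convex subsets of $B_X$ that satisfies \eqref{eq:far} and has the following properties for all $U\in\mathcal Q$ and $\eps>0$.
\begin{itemize}
\item[a)] For every $x\in U$ there is a convex combination $\sum_{j=1}^p\mu_jV_j\subseteq x+\eps B_X$ with $V_j\in\mathcal Q$ and $V_j\subseteq U$.
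\item[b)] There is a finite set $F\subseteq X$ such that every $f\in B_{X^*}$ vanishing on $F$ satisfies $|f|\leq\eps$ on some member of $\mathcal Q$ contained in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a non-representable operator $\Lambda\colon L_1[0,1]\to X$. For a set $A$ of measure $|A|>0$, put
$$C_A=\cco\{\Lambda\chi_{A'}/|A'| : A'\subseteq A,\ |A'|>0\}.$$
There is a set $A_0$ of positive measure for which the members of $\mathcal P=\{C_A:A\subseteq A_0,\ |A|>0\}$ have diameters bounded away from $0$. Otherwise, exhaustion would give successively finer countable partitions $\pi_j$ of $[0,1]$, up to null sets, with $\diam C_A<2^{-j}$ for $A\in\pi_j$. The functions $\sum_{A\in\pi_j}|A|^{-1}(\Lambda\chi_A)\chi_A$ would then converge essentially uniformly to a function representing $\Lambda$.

The family $\mathcal P$ is hereditary. Indeed, $\sup f(C_A)$ is the essential supremum of $\Lambda^*f$ on $A$. Hence $S(C_A,f,\alpha)$ contains $C_{A'}$, where $A'=A\cap\{\Lambda^*f>\sup f(C_A)-\alpha/2\}$. Let $\mathcal Q$ be given by Lemma~\ref{lem:normalise}.

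a) Let $\Gamma$ be the union of all convex combinations $\sum\mu_jV_j$ of diameter less than $\eps/2$, with $V_j\in\mathcal Q$ and $V_j\subseteq U$. It is a convex subset of $U$. Every slice of $U$ contains a non-empty relatively weakly open subset of $U$ of diameter less than $\eps/2$. By Bourgain's lemma and heredity, this subset contains one of the combinations above. So $\Gamma$ meets every slice of $U$, and it is norm dense in $U$ by the Hahn-Banach theorem. This gives a).

b) By a), there is a combination $\sum\mu_jV_j$ as above with diameter at most $\eps$. Let $F$ contain one point of each $V_j$. For $f\in B_{X^*}$ we have
$$\sum\mu_j\diam f(V_j)=\diam f\Big(\sum\mu_jV_j\Big)\leq\eps,$$
so $\diam f(V_j)\leq\eps$ for some $j$. If $f$ vanishes on $F$, then $|f|\leq\eps$ on this $V_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bush}]
Let $(d_n)_{n\geq0}$ be dense in the space $X$, and put $E_n=\spann\{d_0,\ldots,d_n\}$. We will choose a hereditary family $\mathcal Q$ of subsets of $B_X$ satisfying \eqref{eq:far}. We then construct the bush level by level, together with sets $U_t\in\mathcal Q$ containing $x_t$. The set $U_\varnothing$ and its point $x_\varnothing$ are arbitrary. Besides (B1), we require for $t\in T_n$ and $s\in P(t,\ell)$ that
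\begin{equation}\label{eq:step}
\begin{gathered}
U_s\subseteq U_t,\qquad f_s|_{E_n}=0,\qquad f_s>\theta\text{ on }U_s,\qquad \diam f_s(U_s)\leq\eps_n,\\
|f_s|\leq\eps_n\text{ on }U_{s'}\text{ for every }s'\in T_{n+1}\setminus P(t,\ell).
\end{gathered}
\end{equation}
These conditions imply (B2), (B3) and nullity. The choice of $\mathcal Q$ and the passage from $T_n$ to $T_{n+1}$ depend on the following alternative.

\medskip
\emph{Case 1: there is a non-empty bounded set whose non-empty relatively weakly open subsets have diameters bounded away from $0$.} These subsets form a hereditary family. Lemma~\ref{lem:normalise} turns it into a family $\mathcal Q$ which contains every non-empty relatively weakly open subset of each of its members.

We construct the packets $P(t,\ell)$, for $t\in T_n$ and $\ell\in L_n$, one after another. When we reach $(t,\ell)$, let $N$ be the set of nodes of level $n+1$ already constructed, and put
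\begin{align*}
E&=E_n+\spann\{x_u:u\in T_n\cup N\},\\
V&=\{x\in U_t:|f_u(x)|<\eps_n\text{ for all }u\in N\}.
\end{align*}
The functionals $f_u$, $u\in N$, were chosen to vanish at $x_t$, so $x_t\in V$. By \eqref{eq:far}, the set $\{x\in V:\dist(x,E)>\theta\}$ is weakly dense in $V$. Hence $x_t$ lies in its closed convex hull, and we can choose finitely many of its points $x_s$, $s\in P(t,\ell)$, satisfying (B1). For each of them take $f_s\in B_{X^*}$ with $f_s|_E=0$ and $f_s(x_s)>\theta$.

At the end, $|f_{s'}(x_s)|<\eps_n$ whenever $s,s'\in T_{n+1}$ lie in different packets. For $s\in P(t,\ell)$, let $U_s$ be the set of all $x\in U_t$ such that $f_s(x)>\theta$, $|f_s(x-x_s)|<\eps_n/2$, and $|f_{s'}(x)|<\eps_n$ for all $s'\in T_{n+1}\setminus P(t,\ell)$. Then $x_s\in U_s\in\mathcal Q$ and \eqref{eq:step} holds.

\medskip
\emph{Case 2: there is no such set.} Take $\mathcal Q$ from Lemma~\ref{lem:pcp}. By part a), for each $(t,\ell)$ we can introduce a packet $P(t,\ell)$, members $U_s\subseteq U_t$ of $\mathcal Q$ and convex coefficients $\mu_s$ such that
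$$\sum_{s\in P(t,\ell)}\mu_sU_s\subseteq x_t+\tfrac{\eps_n}{2}B_X.$$
Then (B1) holds for any choice of points $x_s\in U_s$, so we are free to shrink the sets $U_s$.

We treat the nodes $s\in T_{n+1}$ one after another. When we reach $s$, apply part b) with $\eps_n$ to each of the current sets $U_{s'}$, $s'\in T_{n+1}\setminus\{s\}$. Let $E$ be spanned by $E_n$ and the resulting finite sets. By \eqref{eq:far}, there is $f_s\in B_{X^*}$ with $f_s|_E=0$ and $\sup f_s(U_s)>\theta$. Replace $U_s$ by a member of $\mathcal Q$ contained in $S(U_s,f_s,\alpha)$, where $\alpha=\min\{\eps_n,\sup f_s(U_s)-\theta\}$. Replace every other $U_{s'}$ by a member of $\mathcal Q$ inside it on which $|f_s|\leq\eps_n$.

Later shrinking preserves these inequalities, so \eqref{eq:step} holds at the end. Finally, choose $x_s\in U_s$ for each $s$.
\end{proof}

A \emph{selection} is a subtree $T'\subseteq T$ that contains the root and in which the immediate successors of every node form exactly one packet. Along a selection, the errors in (B1) can be removed in the usual way.

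\begin{lemma}\label{lem:exact}
Let $T'$ be a selection of a $\theta$-bush. There are points $z_t\in\cco\{x_u:u\succeq t\}$, $t\in T'$, such that $\norm{z_\varnothing-x_\varnothing}\leq\sum_n\eps_n$ and each $z_t$ is a convex combination of the points $z_s$, where $s$ runs over the immediate successors of $t$ in $T'$.
\end{lemma}

\begin{proof}
For $t\in T'$, let $(\mu_s)$ be convex coefficients witnessing (B1) for the packet selected at $t$. Define $z_{t,m}=x_t$ if $m=|t|$, and $z_{t,m}=\sum_s\mu_sz_{s,m}$ if $m>|t|$. Downward induction on $|t|$ gives $\norm{z_{t,m+1}-z_{t,m}}\leq\eps_m$. The limits $z_t=\lim_mz_{t,m}$ are as required.
\end{proof}

Since $z_t\in\cco\{x_u:u\succeq t\}$, conditions (B2) and (B3) remain true with $z_u,z_{u'}$ in place of $x_u,x_{u'}$. This is so even when the two points come from different selections.

\section{Optimal renormings of separable spaces}\label{sec:main}

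This section is devoted to our main result.

\begin{theorem}\label{th:main}
Let $X$ be a separable Banach space failing the RNP, let $0<\rho\leq1$ and let $\lambda>1+2\rho$. There is a $\lambda$-close norm $|\cdot|$ on $X$ whose unit ball $B$ satisfies
$$|k-x|\geq\rho\qquad\text{for all }k\in\E(B)\text{ and all }x\in X.$$
In particular, for every $\lambda>3$ there is a $\lambda$-close norm for which every point of $\E(B)$ is at distance exactly $1$ from $X$.
\end{theorem}

Separability is needed only to produce null bushes. So we carry out the construction in a Banach space $X$ which, for some fixed $0<\theta<1$, contains a null $\theta$-bush for every choice of data.

Fix $0<\rho\leq1$ and put $r=2\rho/\theta$. Choose $(\eps_n)$ so that $\sigma=\sum_n\eps_n<1/r$. Let $A_n$ be a finite $\eps_n$-net of $[-1,1]$, let $L_n=A_n\times\{0,1\}$, and take a null $\theta$-bush for these data.

Given $y\in B_X$, we assign to each $t\in T_n$ a label $\ell(t,y)=(a,i)\in L_n$ by two rules.
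\begin{itemize}
\item[(R1)] Choose $a\in A_n$ with $|f_t(y)-a|\leq\eps_n$.
\item[(R2)] Put $i=0$ if $f_s(y)\geq-\rho$ for all $s\in P(t,(a,0))$. Put $i=1$ otherwise.
\end{itemize}
Let $T^y$ be the selection that uses the packet $P(t,\ell(t,y))$ at each of its nodes $t$. Let $z^y_t$, $t\in T^y$, be the points given by Lemma~\ref{lem:exact}. Define
\begin{gather*}
G_n=\{y+rz_t^y: y\in B_X,\ t\in T^y,\ |t|\geq n\},\\
B=\cco(G_0\cup-G_0),\qquad H=\bigcap_n\wscl{G_n}.
\end{gather*}
The sets $G_n$ decrease, and they all have the same convex hull by Lemma~\ref{lem:exact}. Together with Milman's theorem, this gives
\begin{equation}\label{eq:milman}
B=\cco(G_n\cup-G_n)\ \text{ for every }n,\qquad \E(B)\subseteq H\cup-H.
\end{equation}

For $y\in B_X$, the set $B$ contains the midpoint of $y+rz^y_\varnothing$ and $-(-y+rz^{-y}_\varnothing)$, which is within $r\sigma$ of $y$. So $\sup f(B)\geq(1-r\sigma)\norm f$ for every $f\in X^*$, and therefore
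\begin{equation}\label{eq:sandwich}
(1-r\sigma)B_X\subseteq B\subseteq(1+r)B_X.
\end{equation}
Thus $B$ is the unit ball of an equivalent norm $|\cdot|$.

The next lemma is the main step. We write $\eta_n=(2+r)\eps_{n-1}$ for $n\geq1$.

\begin{lemma}\label{lem:key}
For every $k\in H$ there are an infinite set $I$ of positive integers and a weak$^*$ null sequence $(h_n)_{n\in I}$ in $B_{X^*}$ such that:
\begin{itemize}
\item[a)] $k(h_n)\geq\rho-\eta_n$ for every $n\in I$;
\item[b)] if $J\subseteq I$ is finite and non-empty and $v\in G_{1+\max J}$, then $|h_n(v)|\leq1+\eta_n$ for all but at most two $n\in J$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a net $y_\alpha+rz_\alpha$ converging weak$^*$ to $k$, where $y_\alpha\in B_X$, $u_\alpha\in T^{y_\alpha}$, $z_\alpha=z^{y_\alpha}_{u_\alpha}$ and $|u_\alpha|\to\infty$. The levels of $T$ are finite. So, after passing to a universal subnet, there is a branch $(t_n)_{n\geq0}$, with $t_n\in T_n$, such that for each $n$ we eventually have $u_\alpha\succeq t_n$.

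Let $(a_n,i_n)\in L_n$ be the label of the packet containing $t_{n+1}$. For every $y\in B_X$,
\begin{equation}\label{eq:record}
t_{n+1}\in T^y\quad\Longrightarrow\quad\ell(t_n,y)=(a_n,i_n).
\end{equation}
For each fixed $n$, this applies to $y_\alpha$ eventually. When checking b), we write $v=y+rz^y_u$ with $y\in B_X$, $u\in T^y$ and $|u|>\max J$.

\medskip
\emph{Case 1: the set $I=\{n\geq1:i_n=1\}$ is infinite.} Let $n\in I$ and consider the packet $P_n=P(t_n,(a_n,0))$, which does not contain $t_{n+1}$. By \eqref{eq:record} and (R2), eventually $\min_{s\in P_n}f_s(y_\alpha)<-\rho$. By (B3), eventually $|f_s(z_\alpha)|\leq\eps_n$ for all $s\in P_n$. As $P_n$ is finite, some $s_n\in P_n$ satisfies $k(f_{s_n})\leq-\rho+r\eps_n$. The functionals $h_n=-f_{s_n}$ are weak$^*$ null and satisfy a).

Let $n\in J$. If $u\succeq s$ for no $s\in P_n$, then (B3) gives $|h_n(v)|\leq1+r\eps_n\leq1+\eta_n$. Otherwise $u\succeq t_n$ and $u\not\succeq t_{n+1}$, which happens for at most one $n$. This proves b).

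\medskip
\emph{Case 2: $i_n=0$ for all large $n$.} Let $I=\{n\geq1:i_{n-1}=0\}$, and put $c_n=k(f_{t_n})$ for $n\in I$. By \eqref{eq:record} and (R2) at the node $t_{n-1}$, eventually $f_{t_n}(y_\alpha)\geq-\rho$. Together with (B2), this gives $c_n\geq-\rho+r\theta=\rho$. Define
$$h_n=\frac{f_{t_n}}{\max\{1,c_n\}}.$$
These functionals are weak$^*$ null, and $k(h_n)=\min\{1,c_n\}\geq\rho$. For $n\in J$ there are three possibilities.
\begin{itemize}
\item Suppose $u\succeq t_{n+1}$. Then \eqref{eq:record} applies to $y$, so (R1) gives $|f_{t_n}(y-y_\alpha)|\leq2\eps_n$ eventually. By (B2), also $|f_{t_n}(z^y_u-z_\alpha)|\leq\eps_{n-1}$ eventually. Hence $|f_{t_n}(v)-c_n|\leq\eta_n$, and so $|h_n(v)|\leq1+\eta_n$.
\item Suppose $u\not\succeq t_{n-1}$. Then the ancestor of $u$ in $T_n$ is not in the packet of $t_n$. By (B3), $|h_n(v)|\leq1+r\eps_{n-1}\leq1+\eta_n$.
\item The remaining possibility is that $u\succeq t_{n-1}$ and $u\not\succeq t_{n+1}$. It occurs for at most two values of $n$.
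\end{itemize}
This proves b).
\end{proof}

\begin{proposition}\label{prop:renorm}
In the construction above, $|k-x|\geq\rho$ for all $k\in H$ and $x\in X$. Consequently, for every $\lambda>1+2\rho/\theta$ there is a $\lambda$-close norm on $X$ with $\delta\geq\rho$.
\end{proposition}

\begin{proof}
Fix $k\in H$ and $x\in X$, and take $(h_n)_{n\in I}$ from Lemma~\ref{lem:key}. Given $m\geq1$, choose $J\subseteq I$ with $m$ elements and $\min J\geq m$. Put
$$g_m=\frac1m\sum_{n\in J}h_n.$$
Then $k(g_m)\geq\rho-\eta_m$, and $g_m(x)\to0$ as $m\to\infty$. The exceptional terms in Lemma~\ref{lem:key}~b) are at most $1+r$ in absolute value. So \eqref{eq:milman}, with $n=1+\max J$, gives
$$\sup_{v\in B}|g_m(v)|\leq1+\eta_m+\frac{2(1+r)}{m}.$$
Therefore
$$|k-x|\geq\lim_{m\to\infty}\frac{\rho-\eta_m-|g_m(x)|}{1+\eta_m+2(1+r)/m}=\rho.$$

By symmetry and \eqref{eq:milman}, $\delta(|\cdot|)\geq\rho$. If $\lambda>1+r$, choose $\sigma$ so small that $(1+r)/(1-r\sigma)\leq\lambda$. By \eqref{eq:sandwich}, the norm with unit ball $(1-r\sigma)^{-1}B$ is $\lambda$-close, and it has the same value of $\delta$.
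\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Choose $0<\theta<1$ with $1+2\rho/\theta<\lambda$, and apply Propositions~\ref{prop:bush} and~\ref{prop:renorm}. For $\rho=1$ the distance is exactly $1$, because $|k|\leq1$ for every $k\in\E(B)$.
\end{proof}

We obtain the following strengthening of the characterisations in \cite[Section 5]{APEP}. The set of equivalent norms carries the topology of uniform convergence on $B_X$.

\begin{corollary}\label{cor:char}
For a separable Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $X$ fails the RNP.
\item $X$ has an equivalent norm with $\delta=1$.
\item The norms whose unit ball has no APEP are dense among the equivalent norms on $X$.
\item Every non-empty closed, bounded and convex subset of $X$ is a limit, in the Hausdorff metric, of closed, bounded and convex sets without APEPs.
\end{enumerate}
\end{corollary}

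\begin{proof}
Under the RNP, every non-empty closed, bounded and convex set has a denting point. So each of (2), (3) and (4) implies (1).

Assume (1). Theorem~\ref{th:main} with $\rho=1$ gives (2). Applied to an arbitrary equivalent norm with $\rho\to0$, it gives (3). For (4), we may suppose that the given set $C$ lies in $B_X$. In the construction above, put
$$D=\cco\{y+rz^y_t:y\in C,\ t\in T^y\}.$$
The Hausdorff distance between $C$ and $D$ is at most $r=2\rho/\theta$, which can be made arbitrarily small. As in \eqref{eq:milman}, we have $\E(D)\subseteq H$. Finally, $H\cap X=\emptyset$ by Proposition~\ref{prop:renorm}.
\end{proof}

\section{Non-separable spaces}\label{sec:nonsep}

We begin with what holds under no additional hypothesis. The two parts of the next theorem sharpen Theorems 5.4 and 5.1 of \cite{APEP}, respectively.

\begin{theorem}\label{th:general}
Let $X$ be any Banach space failing the RNP.
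\begin{itemize}
\item[a)] If $0<\rho<1$ and $\lambda>\frac{3+\rho}{1-\rho}$, there is a $\lambda$-close norm on $X$ with $\delta\geq\rho$.
\item[b)] There are an equivalent norm on $X$ and a closed subspace $Y$ such that, in this norm, every point of $\E(B_Y)$ is at distance exactly $1$ from $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $Y\subseteq X$ be a separable closed subspace failing the RNP.

a) Put $r=\lambda-1$. Then $(r-2)/(r+2)>\rho$, so we can choose $0<\theta<1$ with $(r\theta-2)/(r+2)\geq\rho$. Take a null $\theta$-bush in $Y$ in which each $L_n$ is a singleton, and extend its functionals to elements of $B_{X^*}$. The whole tree is a selection. Let $(z_t)$ be given by Lemma~\ref{lem:exact}. The set
$$B=\cco\{y\pm rz_t:y\in B_X,\ |t|\geq n\}$$
does not depend on $n$, and it is the unit ball of a $\lambda$-close norm $|\cdot|$.

Let $k\in\E(B)$. By (B2) and Milman's theorem, for each $n\geq1$ there is $t_n\in T_n$ with $|k(f_{t_n})|\geq r\theta-1$. Let $\varphi\in B_{X^*}$ be a weak$^*$ cluster point of $(f_{t_n})$. It vanishes on $Y$, so $|\varphi|\leq1$ on $B$. The functionals $g_n=f_{t_n}-\varphi$ thus satisfy $|g_n|\leq r+2$ on $B$ and $|k(g_n)|\geq r\theta-2$. Moreover, $\inf_n|g_n(x)|=0$ for every $x\in X$. Hence $|k-x|\geq(r\theta-2)/(r+2)\geq\rho$.

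b) By Theorem~\ref{th:main}, $Y$ has an equivalent norm with $\delta=1$. Extend it to an equivalent norm $\norm{\cdot}_0$ on $X$ \cite[Lemma II.8.1]{DGZ}, and write $\dist_0$ for the associated distance. Put
$$|x|=\norm{x}_0+\dist_0(x,Y).$$
This norm agrees with $\norm{\cdot}_0$ on $Y$. The map $x\mapsto(x,x+Y)$ is an isometric embedding of $(X,|\cdot|)$ into $(X,\norm{\cdot}_0)\oplus_1(X,\norm{\cdot}_0)/Y$, so its second adjoint is isometric too. For $k\in\E(B_Y)\subseteq Y^{\perp\perp}$ and $x\in X$, we get
$$|k-x|=\norm{k-x}_0+\dist_0(x,Y)\geq\dist_0(k,Y)=1.$$
Since $|k|\leq1$, the proof is complete.
\end{proof}

Attainment and density also hold for large classes of non-separable spaces.

\begin{theorem}\label{th:classes}
Suppose that $X$ contains either a complemented separable subspace failing the RNP or an isomorphic copy of $c_0$. Then there is $c>0$ such that, for every $0<\rho\leq1$, some $(1+c\rho)$-close norm on $X$ has $\delta\geq\rho$. In particular, assertions (2) and (3) of Corollary~\ref{cor:char} hold for $X$.
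\end{theorem}

\begin{proof}
Let $\Pi$ be a projection onto a separable subspace $Y$ failing the RNP. If $(x_t,f_t)$ is a null $\theta$-bush in $Y$, then $(x_t,f_t\circ\Pi/\norm\Pi)$ is a null $(\theta/\norm\Pi)$-bush in $X$ for the same data. By Proposition~\ref{prop:renorm}, any $c>2\norm\Pi$ works.

Now let $(e_n)\subseteq X$ be equivalent to the basis of $c_0$. Extend its coordinate functionals to a bounded sequence in $X^*$, and subtract a weak$^*$ cluster point of that sequence. The cluster point vanishes on every $e_n$. So we obtain a bounded sequence $(f_n)$, biorthogonal to $(e_n)$, with $\inf_n|f_n(x)|=0$ for all $x\in X$. After rescaling both sequences, we have $\norm{f_n}\leq1$ and $\norm{\sum a_ne_n}\leq M\max|a_n|$ for some $M$.

For $y\in B_X$, put $I_n(y)=[-\rho-f_n(y),\rho-f_n(y)]$ if $|f_n(y)|<\rho$, and $I_n(y)=\{0\}$ otherwise. Let $G$ be the set of all finite sums $y+\sum a_ne_n$ with $y\in B_X$ and $a_n\in I_n(y)$. Then $B=\cco\, G$ is the ball of a $(1+2M\rho)$-close norm $|\cdot|$, and $|f_n|\leq1$ on $B$.

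Writing $a_n$ as a convex combination of the endpoints of $I_n(y)$, we see that $B=\cco\{v\in G:|f_n(v)|\geq\rho\}$ for each $n$. By Milman's theorem, $|k(f_n)|\geq\rho$ for all $k\in\E(B)$ and all $n$. Hence $|k-x|\geq\rho-\inf_n|f_n(x)|=\rho$ for every $x\in X$.

The last assertion follows because the hypotheses are invariant under renorming.
\end{proof}

\begin{corollary}
Assertions (1), (2) and (3) of Corollary~\ref{cor:char} are equivalent when $X$ is weakly compactly generated, a Banach lattice, or a Lipschitz-free space.
\end{corollary}

\begin{proof}
Suppose that $X$ fails the RNP. We check that Theorem~\ref{th:classes} applies.

In a weakly compactly generated space, every separable subspace lies in a complemented separable subspace \cite{AL}.

A Banach lattice not containing $c_0$ is order continuous. Each separable subspace then lies in the closed ideal generated by one positive element. This ideal is complemented, and it is generated by a weakly compact order interval \cite[Sections 1.a--1.c]{LT}. So the previous case applies to it.

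Finally, let $M$ be a complete metric space. The space $\mathcal F(M)$ fails the RNP if and only if there is a bi-Lipschitz embedding $\gamma\colon K\to M$ of a compact set $K\subseteq\R$ of positive measure \cite[Theorem C]{AGPP}. We may assume that $\gamma$ preserves base points. Extend $\gamma^{-1}$ to a Lipschitz map $M\to\R$. Extend the canonical map $K\to\mathcal F(K)$ to $\R$, affinely on the bounded gaps and constantly on the unbounded ones. The composition of these two maps linearises to a left inverse of the embedding $\mathcal F(K)\to\mathcal F(M)$. So $\mathcal F(M)$ contains a complemented copy of the separable space $\mathcal F(K)$, which fails the RNP.
\end{proof}

\section{Concluding remarks and open questions}\label{sec:remarks}

We first describe what the equality $\delta=1$ says about slices.

\begin{remark}\label{rem:slices}
Suppose that the norm of $X$ has $\delta=1$, and fix $x\in X$ and $\eps>0$. By weak$^*$ compactness, there is a finite set $F\subseteq B_{X^*}$ such that $\max_{f\in F}(k-x)(f)>1-\eps$ for all $k\in\E(B_X)$. Every weak$^*$ slice of $B_{X^{**}}$ contains an extreme point. So, by Goldstine's theorem, every slice of $B_X$ contains a point $v$ with $\max_{f\in F}f(v-x)>1-\eps$. Thus all slices have radius $1$, and for given $x$ and $\eps$ one finite set of functionals witnesses this for all of them.
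\end{remark}

The next example shows that the linear dependence of $\lambda-1$ on $\rho$ in Theorem~\ref{th:main} is correct up to a factor $2$. It also shows that the norms with $\delta=1$ are never dense.

\begin{example}
Every non-zero Banach space can be renormed as $X=\R\oplus_1Y$. Let $|\cdot|$ be a $\lambda$-close norm on this space, with ball $B$. The first coordinate attains its maximum over $\wscl B$ at an extreme point $k=(a,y^{**})$. We have $a\geq1$ and $a+\norm{y^{**}}\leq\lambda$. Hence
$$\delta(|\cdot|)\leq|k-(a,0)|\leq\norm{y^{**}}\leq\lambda-1.$$
\end{example}

\begin{question}
What is the least function of $\rho$ that can replace $1+2\rho$ in Theorem~\ref{th:main}? It lies between $1+\rho$ and $1+2\rho$.
\end{question}

For a general non-separable space we have proved that $\delta$ can be arbitrarily close to $1$, but neither attainment nor density. The proof of Proposition~\ref{prop:renorm} needs functionals that are weak$^*$ null on the whole space, and Hahn-Banach extensions from a separable subspace need not have this property.

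\begin{question}
Do assertions (2) and (3) of Corollary~\ref{cor:char} hold in every Banach space failing the RNP?
\end{question}

\end{document}
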